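\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Dmin}{\Delta_{\min}}

\title{From the C-index to a Guaranteed Efficiency Gain in Covariate-adjusted Survival Trials: Sharp Bounds and Practical Recommendations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adjusting the log-rank test or the marginal hazard ratio for baseline covariates, by augmentation or by balancing weights, cannot lose asymptotic efficiency. This guarantee does not justify a smaller trial, because it puts no positive number on the gain. We determine how much gain follows from the summary that is usually published for a prognostic score, Harrell's C-index $c$. For trials with a common follow-up time and event probability $p\le1/2$, we find the exact region of pairs (C-index, variance reduction), with no assumption on the joint distribution of the score and the failure time. A score can be useless for adjustment with a C-index as high as $(1+\coth\ell-1/\ell)/2$, where $\ell=-\log(1-p)$. Above this threshold an explicit positive reduction is guaranteed. Outcome-free weights that balance quantile groups of the score come arbitrarily close to it, and no regular estimator can guarantee more. The lower bound extends to staggered entry and dropout under a condition on the marginal hazards. If a higher score never means a lower hazard, then at every event rate and under any independent censoring a closed-form reduction is guaranteed by balancing the rank of the score alone. With common follow-up it equals $12p(1-p/2)^2(c-1/2)^2$, which is the exact worst case for these weights. The main tool is a weighted form of Daniels' inequality between Kendall's and Spearman's rank correlations. We illustrate the bounds at the event rate of the REWIND trial.
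\end{abstract}

\newpage

\section{Introduction}

Covariate adjustment in a randomized trial is meant to obtain the same precision from fewer patients, and regulators encourage it for that reason \citep{fda2023}. For time-to-event endpoints the log-rank test and the marginal hazard ratio (HR) can be adjusted without changing the estimand. \citet{lu2008} and \citet{ye2024} do so by augmenting the score. \citet{zhang2026} show that stable balancing weights (SBW), entropy balancing and inverse probability weighting give the same result to first order. All these procedures have a guaranteed efficiency gain, in the sense that the gain is nonnegative. A sponsor who must fix the number of events in advance needs a positive lower bound, computed from information available before the trial starts.

One line of work obtains the gain from \emph{patient-level data}. The relative variance reduction is the squared correlation between the covariate and the martingale residual \citep{hattori2022,zhou2026}, and gains of this kind can be estimated from an external cohort \citep{li2023}. \citet{hammerschmied2026} give corresponding identities for binary endpoints. This correlation is rarely published, however. Validation studies of risk scores report the concordance index, or C-index, of \citet{harrell1982}.

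A second line of work relates the gain to prognostic strength through a \emph{model}. \citet{hernandez2006} and \citet{momal2023} simulate Cox models, and the latter plot the saving against the C-index and the cumulative incidence. \citet{zhang2026} expand the gain around a zero covariate effect in a Cox model and plot simulated gains against the C-index. They point out that a general statement is delicate, because contributions from different times may cancel. It has therefore remained unknown whether a given C-index guarantees any gain at all.

In this paper we answer that question. Theorem~\ref{thm:exact} gives the exact smallest gain compatible with a given C-index, over all joint distributions of score and failure time, when follow-up is common to all patients and ends no later than the median survival time. Cancellation over time can remove the whole gain, but only below an explicit threshold. Theorem~\ref{thm:cens} extends the lower bound to random censoring. Theorem~\ref{thm:ordered} covers every event rate and censoring distribution when hazards are ordered by the score, as they are in a Cox model. In each case the guarantee is delivered by balancing weights that never use the outcomes. The closest earlier results concern simpler problems. For a binary outcome, the sharp relation between the area under the ROC curve and explained variation is a classical inequality between a variance and a Gini mean difference; see \citet{xu2026} for a statement and sources. The timing of events, which is the difficulty here, plays no role in it. Our proofs also draw on comparisons of Kendall's and Spearman's coefficients \citep{daniels1950,caperaa1993}, whose exact joint region was found by \citet{schreyer2017}.

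Section~\ref{sec:background} sets up the trial and defines the gain. Section~\ref{sec:main} states the lower bounds. Section~\ref{sec:practical} turns them into recommendations, Section~\ref{sec:numerical} evaluates them, and Section~\ref{sec:discussion} discusses their limits. All proofs are in the Supplementary Material.

\section{Background: The Efficiency Gain for Survival Endpoints}
\label{sec:background}

\subsection{Trial setup, notation, and the C-index}

A two-arm trial enrolls $n$ independent subjects and assigns $A\sim\mathrm{Bernoulli}(\pi)$ by simple randomization, with $0<\pi<1$. Each subject has a baseline prognostic score $Z$, a failure time $T$ and a censoring time $C\le\tau$. We observe $A$, $Z$, $T\wedge C$ and $\delta=\one(T\le C)$. The targets are the log-rank test and the marginal log HR $\theta_0$, defined as the probability limit of the unadjusted Cox estimator.

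As usual in sample size calculations, efficiency is evaluated at a \emph{planning law} with no treatment effect and at local alternatives to it. Under the planning law, $A$, $C$ and $(Z,T)$ are independent. We assume that $T$ has a positive marginal hazard $\lambda$ on $[0,\tau]$, with cumulative hazard $\Lambda$, survival function $S$ and $F=1-S$. We write $G(t)=\Pr(C\ge t)$ and assume $G(\tau)S(\tau)>0$. Let
\[
p=F(\tau),\qquad d=\Pr(\delta=1),\qquad \ell=\int_0^\tau G\,d\Lambda .
\]
Nothing is assumed about the dependence between $Z$ and $T$ unless stated. Ties in $Z$ are broken at random, and $V\sim\mathrm{Uniform}(0,1)$ denotes the population rank of $Z$.

Let primes denote an independent subject. Harrell's C-index is
\[
c=\Pr(V>V'\mid T<T',\ T\le C\wedge C').
\]
The conditioning event has probability $\kappa=\int_0^\tau G^2S\,dF$, so $2\kappa$ is the fraction of comparable pairs. By \emph{common follow-up} we mean $C\equiv\tau$. In that case $d=p$, $\kappa=p(1-p/2)$ and $\ell=-\log(1-p)$.

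\subsection{Augmentation, balancing weights, and their gain}

Let $M=\delta-\Lambda(T\wedge C)$ be the marginal martingale residual, which has mean $0$ and variance $d$. Let $X$ be a bounded vector of functions of $V$ with nonsingular covariance matrix, and put $\gamma=\Var(X)^{-1}\Cov(X,M)$. Weights $h_i\ge0$ are \emph{balancing-regular} for $X$ \citep{zhang2026} if, in each arm $j$,
\begin{equation}\label{eq:regular}
h_i=1+(X_i-\bar X_j)^\top\hat\Sigma_{X|j}^{-1}(\bar X-\bar X_j)+\rho_i,
\qquad \frac1n\sum_{i:A_i=j}\rho_i^2=o_p(n^{-1}).
\end{equation}
Here $\bar X_j$ and $\hat\Sigma_{X|j}$ are the mean and covariance in arm $j$, and $\bar X$ is the pooled mean. The linearization of \citet{ye2024} and the equivalence theorems of \citet{zhang2026} show that, under the planning law, the weighted log-rank score $\hat U_h$ and the weighted Cox estimator $\hat\theta_h$ satisfy
\begin{equation}\label{eq:linear}
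\begin{aligned}
\hat U_h&=\frac1n\sum_{i=1}^n(A_i-\pi)\{M_i-\gamma^\top(X_i-\E X)\}+o_p(n^{-1/2}),\\
\hat\theta_h&=\frac{\hat U_h}{\pi(1-\pi)d}+o_p(n^{-1/2}).
\end{aligned}
\end{equation}
The augmented score and estimator have the same expansions, and the unadjusted ones have them with $\gamma=0$. Adjustment therefore multiplies both asymptotic variances by $1-\Delta(X)$, where
\[
\Delta(X)=\frac{\Var(\gamma^\top X)}{d}
\ \le\
\Delta^*=\frac{\Var\{\E(M\mid Z)\}}{d}.
\]
We call $\Delta^*$ the \emph{gain of the score}. The next proposition, which uses only standard arguments, explains why it is the quantity to bound.

\begin{proposition}[What the gain measures]\label{prop:gain}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item Against any quadratic-mean differentiable local alternative that preserves the law of $(A,Z)$, the weighted test with $\{1-\Delta(X)\}n$ subjects has the same limiting power as the unadjusted test with $n$ subjects, provided $\Delta(X)<1$.
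\item In the model that assumes only randomization, no regular estimator of $\theta_0$ has asymptotic variance below $1-\Delta^*$ times that of the unadjusted estimator.
\item Let $X^{(k)}$ code the $k$ quantile groups of the score. Then $\Delta(X^{(k)})$ is the gain of a score whose C-index is at least $c-d/(2k\kappa)$.
\item For $X=V$ or $X=X^{(k)}$, SBW computed from sample ranks are balancing-regular for $X$.
\end{enumerate}
\end{proposition}

\section{Sharp Lower Bounds on the Gain from the C-index}
\label{sec:main}

The C-index rewards a score for two things: separating patients who have an event from those who do not, and ordering the event times. The martingale residual combines the same two things in different proportions. A score can therefore collect concordance from the timing of events and offset the effect on $\E(M\mid Z)$ through their occurrence. This section determines how far that can go.

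\subsection{Common follow-up: the exact region}

Let $C\equiv\tau$ and $0<p\le1/2$. For $0\le w\le p$ and $\beta\ge0$, define
\begin{equation}\label{eq:gbeta}
y(w)=1+\log\Big(1+\frac{w}{1-p}\Big),\qquad
g_\beta(w)=\min\big\{y(w),\sqrt{\alpha+\beta w}\big\},
\end{equation}
where $\alpha=\alpha(\beta)$ is the smallest nonnegative number for which $\int_0^py/g_\beta\,dw\le1$. Put
\[
c_\beta=\frac1\kappa\Big\{p-\int_0^p\frac{w\,y(w)}{g_\beta(w)}\,dw\Big\},
\qquad
\Delta_\beta=\frac1p\Big\{\int_0^py(w)g_\beta(w)\,dw-\ell^2\Big\},
\]
and
\begin{equation}\label{eq:Dmin}
\Dmin(c,p)=\sup_{\beta\ge0}\big\{\Delta_\beta+\beta(1-p/2)(c-c_\beta)\big\}.
\end{equation}
This function is convex and nondecreasing in $c$.

\begin{theorem}[Exact region of the C-index and the gain]\label{thm:exact}
Suppose that follow-up is common and $0<p\le1/2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every joint law of $(Z,T)$ with C-index $c$ satisfies $\Delta^*\ge\Dmin(c,p)$.
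\item For every marginal law $F$ with $F(\tau)=p$ and every $c\in[1/2,1]$, some joint law gives equality in \textup{(a)}. The closure of the set of attainable pairs $(c,\Delta^*)$ is
\[
\big\{(c,\Delta)\in[0,1]^2:\ \Delta\ge\Dmin\big(\max(c,1-c),p\big)\big\}.
\]
\item $\Dmin(c,p)=0$ if and only if
\begin{equation}\label{eq:c0}
c\le c_0=\frac12\Big(1+\coth\ell-\frac1\ell\Big).
\end{equation}
On $[c_0,1)$ the graph of $\Dmin(\cdot,p)$ is the curve $\{(c_\beta,\Delta_\beta):\beta\ge0\}$, and $\Dmin(1,p)=1$.
\end{enumerate}
\end{theorem}

Together with Proposition~\ref{prop:gain}, this solves the planning problem in a minimax sense. If the C-index is at least $c$, balancing $k$ quantile groups reduces the required sample size by at least the fraction $\Dmin\{c-2/(3k),p\}$, whatever the joint law. No regular analysis based on the score, however flexible its working model, can promise more than $\Dmin(c,p)$.

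The least favorable law is explicit. Among patients with an event, the score orders the event times perfectly. A patient who would fail at the time $t$ with $F(t)=p-w$ does so with probability $g_\beta(w)/y(w)$, and otherwise survives follow-up. At $\beta=0$ this probability decreases with the score just fast enough to make $\E(M\mid Z)=0$. The threshold $c_0$ is about $1/2+p/6$ for rare events and equals $0.612$ at $p=1/2$.

The main difficulty is to show that no other arrangement of the event times does worse. The C-index is quadratic in the joint law, so a first-order optimality check is not enough. Disordering the event times lowers the C-index, but it can lower the gain as well. Lemma~\ref{lem:daniels} bounds the second effect by the first, uniformly over all arrangements, and the constant it gives is small enough when $p\le1/2$.

\subsection{Extension to random censoring}

For a general censoring distribution and $t\le\tau$, let
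\begin{equation}\label{eq:psiW}
\psi(t)=G(t)+\int_t^\tau G\,d\Lambda,\qquad
W(t)=\int_t^\tau G^2\,dF,\qquad \omega=W(0),
\end{equation}
and set $\psi=W=0$ after $\tau$. Define
\begin{equation}\label{eq:Q}
N(a)=\int_0^\tau\psi\sqrt{a+W}\,dF,\qquad
Q(c)=\sup_{a\ge0}\frac{N(a)^2}{a+\omega-c\kappa}.
\end{equation}
These quantities depend only on $c$ and on the marginal laws $F$ and $G$, which a sample size calculation already specifies. The same is true of the following condition.

\begin{condition}[Marginal hazards]\label{cond:cens}
The function $G$ is absolutely continuous on $[0,\tau]$ with hazard $\lambda_C$, and $\lambda-\lambda_C\le\sqrt2\,G^3S\lambda$ almost everywhere on $[0,\tau]$.
\end{condition}

The inequality holds at any time when $G^3S\ge1/\sqrt2$, and at any time when $\lambda_C\ge\lambda$. For example, take uniform accrual over $L$ years and no dropout. The condition then holds if at most $29\%$ of patients fail during the minimum follow-up and the event hazard afterwards is at most $1/L$ per year.

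\begin{theorem}[Model-free bound under random censoring]\label{thm:cens}
Under Condition~\ref{cond:cens}, every joint law of $(Z,T)$ with C-index $c$ satisfies
\begin{equation}\label{eq:censbound}
\Delta^*\ge\frac{Q(c)-\ell^2}{d}.
\end{equation}
Suppose that the supremum in \eqref{eq:Q} is attained at some $a$ with
$\psi\ge N(a)\sqrt{a+W}/(a+\omega-c\kappa)$ on $[0,\tau]$. Then some joint law with the given $F$, $G$ and $c$ gives equality.
\end{theorem}

With common follow-up and $p\le1/2$, the right side of \eqref{eq:censbound} at $c=c_\beta$ equals $\Dmin(c,p)$ whenever the square root is the smaller term in \eqref{eq:gbeta} throughout $[0,p]$. The exact bound then requires only a one-dimensional maximization.

\subsection{Ordered hazards: one balance constraint suffices}

For many scores it is reasonable to assume that a higher value never means a lower hazard.

\begin{condition}[Ordered hazards]\label{cond:ordered}
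Given $V=v$, the failure time has a hazard $\lambda_v(t)$ on $[0,\tau]$ that is nondecreasing in $v$ for each $t$.
\end{condition}

This includes every Cox model whose relative risk is an increasing function of the score. It also allows effects that grow or wane over time.

\begin{theorem}[Guarantee for rank balancing]\label{thm:ordered}
Under Condition~\ref{cond:ordered}, for every event rate and every censoring distribution,
\begin{equation}\label{eq:ordered}
\Delta^*\ge\Delta(V)\ge\frac{12\kappa^2}{d}\Big(c-\frac12\Big)^2 .
\end{equation}
With common follow-up the right side is $12p(1-p/2)^2(c-1/2)^2$, and it is sharp in the following senses.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $p\in(0,1)$ and $c\in[1/2,1]$, there are laws with ordered hazards whose C-indices tend to $c$ and for which $\Delta(V)$ tends to this bound.
\item Let $\varepsilon=6\kappa(c-1/2)$. If $0<\varepsilon<\min(p,1/2)$, some law with ordered hazards and C-index $c$ has $\Delta^*$ equal to the bound multiplied by $\{\log(1-\varepsilon)/\varepsilon\}^2$. In particular, the constant $12$ cannot be increased for any method of adjustment.
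\end{enumerate}
\end{theorem}

The inequality behind \eqref{eq:ordered} is $\Cov(M,V)\ge\kappa(c-1/2)$. It is a censored-data relative of the result of \citet{caperaa1993} that Spearman's coefficient is at least Kendall's under suitable positive dependence.

\begin{remark}\label{rem:uno}
A validation study may report the censoring-free index $c(t_0)=\Pr(V>V'\mid T<T',T\le t_0)$ of \citet{uno2011}. For $t_0\le\tau$, the same proof gives
$\Delta(V)\ge3G(t_0)^2\{1-S(t_0)^2\}^2\{c(t_0)-1/2\}^2/d$.
\end{remark}

\section{Practical Recommendations}\label{sec:practical}

\subsection{Prognostic strength and the size of the gain}

Theorem~\ref{thm:exact} shows that the gain is not a monotone function of the C-index: only its lower bound is. Within a transformation model, however, a stronger covariate effect always helps once the marginal survival curve is held fixed. There is also a simple limit on what any covariates can achieve.

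\begin{proposition}[Monotonicity and a ceiling]\label{prop:mono}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item Suppose $\Pr_\eta(T\le t\mid Z)=\Psi\{a_\eta(t)+\eta Z\}$ for a distribution function $\Psi$, with $F$, $G$ and the law of $Z$ not depending on $\eta$. Then $\Delta^*$ is nondecreasing in $\eta\in[0,\infty)$. So is $\Delta\{f(Z)\}$, for every bounded nondecreasing $f$ with $\Var f(Z)>0$.
\item Let $B$ be any collection of baseline variables, with $C$ independent of $(B,T)$. If $\Pr(T\le\tau\mid B)\le q$ almost surely, then $\Var\{\E(M\mid B)\}/d\le q$.
\end{enumerate}
\end{proposition}

Part (a) includes the Cox model and is a global counterpart of the local expansion in \citet{zhang2026}. Its proof is a single-crossing argument in the style of \citet{yanagimoto1969}. \citet{hammerschmied2026} prove an analogue for logistic models. Part (b) says that the fraction of patients saved cannot exceed the largest predictable individual risk.

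\subsection{What to balance and how to size the trial}

The protocol should balance the rank of the score or its quantile groups. Linear adjustment for the raw score carries no guarantee in terms of $c$. Indeed, adding a large constant to the highest few values of $Z$ leaves $c$ unchanged and makes $\Delta(Z)$ as small as we please, because $M$ is bounded. Further covariates can be added to the balance constraints without weakening the asymptotic guarantee.

To size the trial, compute the number of events needed by the unadjusted analysis for the planned marginal HR. Then reduce it by the fraction in \eqref{eq:Dmin} or \eqref{eq:censbound}, allowing for grouping as in Proposition~\ref{prop:gain}(c), or by the fraction in \eqref{eq:ordered} if hazards are taken to be ordered. The value of $c$ must hold in the trial population and over the trial's follow-up. Eligibility criteria often lower discrimination, so a cautious value is appropriate. An optimistic value costs power and does not affect the asymptotic Type~I error.

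\section{Numerical Illustration}\label{sec:numerical}

Table~\ref{tab:bounds} evaluates the bounds under common follow-up. The positive model-free entries come from the maximization in \eqref{eq:Q}, which equals the exact bound in these cases.

\begin{table}[htbp]
\centering
\caption{Guaranteed reduction (\%) in asymptotic variance, and hence in required sample size, under common follow-up.}
\label{tab:bounds}
\begin{tabular}{cclrrrrr}
\toprule
 & & & \multicolumn{5}{c}{C-index}\\
\cmidrule(lr){4-8}
$p$ & $c_0$ & Joint law & 0.60 & 0.65 & 0.70 & 0.75 & 0.80\\
\midrule
0.127 & 0.523 & Arbitrary (Theorem~\ref{thm:exact}) & 0.9 & 2.4 & 4.7 & 7.7 & 11.9\\
 & & Ordered hazards (Theorem~\ref{thm:ordered}) & 1.3 & 3.0 & 5.3 & 8.4 & 12.0\\
\addlinespace
0.300 & 0.559 & Arbitrary & 0.6 & 3.0 & 7.1 & 12.8 & 20.1\\
 & & Ordered hazards & 2.6 & 5.9 & 10.4 & 16.3 & 23.4\\
\addlinespace
0.500 & 0.612 & Arbitrary & 0.0 & 1.0 & 5.0 & 12.0 & 21.6\\
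 & & Ordered hazards & 3.4 & 7.6 & 13.5 & 21.1 & 30.4\\
\bottomrule
\end{tabular}
\end{table}

The first block uses the event fraction of the REWIND trial, 1{,}257 events among 9{,}901 participants. If its follow-up is approximated as common, a score with $c=0.70$ is worth at least 59 events, or about 465 participants, whatever the joint law. \citet{zhang2026} report a variance reduction of $2.8\%$ for the PREVENT score in this trial. They do not report its C-index there, so we note only that this lies between the two guarantees at $c=0.65$.

At this event rate the ordering assumption adds less than one percentage point. It matters much more at $p=1/2$, where a third of the comparable pairs consist of two events.

\section{Discussion}\label{sec:discussion}

The guarantee attached to covariate adjustment can be made quantitative. A C-index, together with the marginal survival and censoring curves, determines an explicit reduction in sample size, and outcome-free weights achieve it. With common follow-up and $p\le1/2$, the reduction we obtain is the largest that any regular method can promise.

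The results have several limits. They are first-order statements at local alternatives, with censoring independent of both the score and the failure time. They do not address the finite-sample Type~I error of adjusted tests \citep{krotka2026,zhu2026}, although rank balancing keeps the number of constraints at one. We have not found the exact region for $p>1/2$. Between $1/2$ and $1-1/e$ the obstacle is the constant in Lemma~\ref{lem:daniels}. Beyond $1-1/e$ the least favorable law at $\beta=0$ would need an event probability above one, so the solution must change form. The condition for equality in Theorem~\ref{thm:cens} can fail when few patients are followed to $\tau$, and we then prove only the inequality. Under ordered hazards we know the exact worst case for rank balancing, but the best guarantee over all methods only up to the factor in Theorem~\ref{thm:ordered}(b).

Two extensions seem worthwhile. The first is to other marginal estimands, such as the restricted mean survival time, which change the function $\psi$. The second is to use C-indices reported at several horizons. These restrict the timing of discrimination, which is what the least favorable laws exploit.

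\newpage
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{S\arabic{theorem}}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\part*{Supplementary Material}

\section{The model-free bounds}

\paragraph{Roadmap.}
\begin{description}
\item[Step 1 (Lemma~\ref{lem:master}).] Bound the gain by a linear function of the C-index plus a remainder that depends on how the event times are ordered.
\item[Step 2 (Lemma~\ref{lem:daniels}).] Prove a weighted Daniels inequality that controls the remainder.
\item[Step 3 (Lemma~\ref{lem:extremal}).] Construct the least favorable laws.
\item[Step 4.] Prove Theorem~\ref{thm:exact}.
\item[Step 5.] Prove Theorem~\ref{thm:cens}.
\end{description}

\subsection{Step 1 -- Reduction to the ordering of the events}

Since $C$ is independent of $(V,T)$,
\[
\E(M\mid V,T)=G(T)-\int_0^{T\wedge\tau}G\,d\Lambda=\psi(T)-\ell ,
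\]
with $\psi$ as in \eqref{eq:psiW} and $G=0$ after $\tau$. Put $m(V)=\E\{\psi(T)\mid V\}$. Then $\E m(V)=\ell$ and
\begin{equation}\label{eq:gainm}
d\,\Delta^*=\E m(V)^2-\ell^2 .
\end{equation}

The function $W$ decreases continuously and strictly from $\omega$ to $0$ on $[0,\tau]$. Define $y$ on $[0,\omega]$ by $y\{W(t)\}=\psi(t)/G(t)^2$. It is bounded and at least $1$. With common follow-up, $\omega=p$ and $W(t)=p-F(t)$, so $y$ is the function in \eqref{eq:gbeta}.

Let $R(v)=\E\{G(T)^2\one(V\le v)\}$, and define a measure on $[0,\omega]^2$ by
\[
\mu(E)=\E\big[G(T)^2\,\one\{(R(V),W(T))\in E\}\big].
\]
Because $R$ and $W$ are continuous cumulative functions for the weight $G(T)^2$, both margins of $\mu$ are Lebesgue measure on $[0,\omega]$. For bounded functions $f,g$, write
\[
I=(\mu\otimes\mu)\{r'<r,\ w'>w\},\qquad
\mathcal D(f,g)=\int_0^\omega fg\,dw-\int f(w)g(r)\,d\mu(r,w).
\]
Thus $I$ measures the pairs of events in which the earlier event has the lower score. Both $I$ and $\mathcal D$ vanish when the score orders the events perfectly.

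\begin{lemma}[Linear lower bound with remainder]\label{lem:master}
Let $\alpha,\beta\ge0$ and $\phi(w)=\sqrt{\alpha+\beta w}$, and let $0\le g\le\phi$ on $[0,\omega]$. For every joint law,
\[
\E m(V)^2\ \ge\ 2\int_0^\omega yg\,dw+\int_0^\omega(\phi^2-g^2)\,dw-\alpha-\beta(\omega-c\kappa)
+\big\{\beta I-2\mathcal D(y,g)\big\}.
\]
\end{lemma}

\begin{proof}
We have $\E R(V)=\E\{G(T)^2\one(V<V')\}$ and $c\kappa=\E\{G(T)^2\one(V>V',T<T')\}$. Since $T$ has no atoms in $[0,\tau]$,
\begin{equation}\label{eq:pairs}
\omega-\E R(V)-c\kappa=\E\{G(T)^2\one(V'<V,\ T'<T)\}\ \ge\ I ,
\end{equation}
where the inequality uses $G(T')^2\le1$.

Next, $m^2\ge2mg(R)-g(R)^2$ pointwise. The first term has expectation
\[
2\E[\psi(T)g\{R(V)\}]=2\int y(w)g(r)\,d\mu=2\int_0^\omega yg\,dw-2\mathcal D(y,g).
\]
For the second term, $\phi^2-g^2\ge0$ and $G(T)^2\le1$ give
\[
\E g\{R(V)\}^2=\alpha+\beta\E R(V)-\E\big[(\phi^2-g^2)\{R(V)\}\big]
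\le\alpha+\beta\E R(V)-\int_0^\omega(\phi^2-g^2)\,dw .
\]
Combining these two displays with \eqref{eq:pairs} proves the lemma.
\end{proof}

\subsection{Step 2 -- A weighted Daniels inequality}

We use the inequality of \citet{daniels1950}: for every bivariate distribution with continuous margins, Kendall's $\tau_K$ and Spearman's $\rho_S$ satisfy $3\tau_K-2\rho_S\le1$. A proof is also given in \citet[Section~5.1]{nelsen2006}.

\begin{lemma}[Weighted Daniels inequality]\label{lem:daniels}
Let $\mu$ be any measure on $[0,\omega]^2$ with Lebesgue margins, and let $g$ be continuous, concave and nondecreasing. If $f$ is also continuous, concave and nondecreasing, then
\[
\mathcal D(f,g)\le I\int_0^{\omega/2}f'(w)g'(w)\,dw .
\]
If $f$ is continuous and nonincreasing, then $\mathcal D(f,g)\le0$.
\end{lemma}

\begin{proof}
Let $e(r,w)=\min(r,w)-\mu([0,r]\times[0,w])$, which is nonnegative. The measure $\mu$ has the same margins as Lebesgue measure placed on the diagonal. Hoeffding's covariance identity therefore gives
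\[
\mathcal D(f,g)=\iint e(r,w)\,dg(r)\,df(w).
\]
This proves the second claim. For the first, we bound the integral of $e$ over rectangles.

\medskip\noindent\textbf{Part A. Sections.}
For fixed $r_1$,
\[
\int_0^\omega e(r_1,w)\,dw=\int_{r\le r_1}w\,d\mu-\frac{r_1^2}2 .
\]
The first term on the right is $(\mu\otimes\mu)\{r\le r_1,\ w'<w\}$. The part of this set on which $r'\le r_1$ has mass $r_1^2/2$ by symmetry. Hence
\[
\int_0^\omega e(r_1,w)\,dw=(\mu\otimes\mu)\{r\le r_1<r',\ w'<w\}\le I .
\]
Exchanging the coordinates shows that $\int_0^\omega e(r,w_1)\,dr\le I$ for every $w_1$.

\medskip\noindent\textbf{Part B. The whole square.}
The probability measure $\mu/\omega$ has $\tau_K=1-4I/\omega^2$ and $\rho_S=1-12\omega^{-3}\iint e$. Daniels' inequality thus reads $\iint e\le\omega I/2$.

\medskip\noindent\textbf{Part C. Superposition.}
Parts A and B show that, for all $r_1,w_1$,
\begin{equation}\label{eq:rect}
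\int_0^{r_1}\!\!\int_0^{w_1}e\ \le\ I\min(r_1,w_1,\omega/2)
=I\int_0^{\omega/2}\one(w<r_1)\one(w<w_1)\,dw .
\end{equation}
The derivatives $g'$ and $f'$ are nonnegative and nonincreasing, so the sets $\{g'>s\}$ and $\{f'>t\}$ are intervals starting at $0$. Apply \eqref{eq:rect} to their product and integrate over $s,t>0$.
\end{proof}

\subsection{Step 3 -- The least favorable laws}

\begin{lemma}[Perfectly ordered events]\label{lem:extremal}
Let $g$ be continuous on $[0,\omega]$ and positive on $(0,\omega]$, with $g\{W(t)\}\le\psi(t)$ for $t\le\tau$. Suppose $\int_0^\omega y/g\,dw\le1$, with equality unless $g(0)=0$. Then there is a joint law of $(V,T)$ with margins $\mathrm{Uniform}(0,1)$ and $F$ for which $m(V)=g\{R(V)\}$ and
\[
\E m(V)^2=\int_0^\omega yg\,dw,\qquad
\omega-c\kappa=\int_0^\omega\frac{w\,y(w)}{g(w)}\,dw .
\]
\end{lemma}

\begin{proof}
Let $k(t)=\psi(t)/g\{W(t)\}\ge1$ and $v(t)=1-\int_0^tk\,dF$. The substitution $w=W(t)$ turns $k\,dF$ into $(y/g)\,dw$, so $v$ decreases from $1$ to $v(\tau)\ge0$. Draw $V$ uniformly. If $V=v(t)$ for some $t<\tau$, set $T=t$ with probability $1/k(t)$. In all other cases draw $T$ from $F$ conditioned on $(\tau,\infty]$. Then $T$ has law $F$.

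At $V=v(t)$ we have $R(V)=W(t)$ and $m(V)=\psi(t)/k(t)=g\{W(t)\}$. On $\{V<v(\tau)\}$ we have $R(V)=m(V)=0$, and this event has positive probability only if $g(0)=0$. Hence $m=g(R)$, $\E m^2=\int g^2(y/g)\,dw$ and $\E R(V)=\int w(y/g)\,dw$. Finally, of two events the earlier always has the higher score, so the expectation on the right side of \eqref{eq:pairs} is zero. Thus $\omega-c\kappa=\E R(V)$.
\end{proof}

\subsection{Step 4 -- Proof of Theorem~\ref{thm:exact}}

Here $\omega=p\le1/2$. We have $\int_0^py\,dw=\ell$ and $\ell\le\log2<1\le y$. We write $g=g_\beta$, $\alpha=\alpha(\beta)$, $\phi(w)=\sqrt{\alpha+\beta w}$ and $k=y/g$.

\medskip\noindent\textbf{Part A. The curve $(c_\beta,\Delta_\beta)$ is continuous and attained.}
Let
\[
L(a,\beta)=\int_0^p\max\big\{1,\ y(w)/\sqrt{a+\beta w}\big\}\,dw .
\]
By dominated convergence, $L$ is continuous on $[0,\infty)^2$ away from the origin. It is nonincreasing in both arguments, and strictly decreasing in $a$ wherever $L>p$. Also $L(\ell^2,\beta)\le L(\ell^2,0)=1$. It follows that $\alpha(\beta)\in[0,\ell^2]$ is well defined and continuous, that $\alpha(0)=\ell^2$, and that
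\begin{equation}\label{eq:slack}
\int_0^pk\,dw\le1,\qquad\text{with equality unless }\alpha=0 .
\end{equation}
So $c_\beta$ and $\Delta_\beta$ are continuous in $\beta$. Lemma~\ref{lem:extremal} and \eqref{eq:gainm} give a law $P_\beta$ with C-index $c_\beta$ and gain $\Delta_\beta$.

\medskip\noindent\textbf{Part B. The remainder in Lemma~\ref{lem:master} is nonnegative.}
The functions $y$ and $g$ are concave and nondecreasing. Since $y''=-(y')^2$, we have $(y^2)''=2(y')^2(1-y)\le0$, so $g^2=\min(y^2,\phi^2)$ is concave too. Since $\alpha<1=y(0)^2$, we have $g=\phi$ near $0$. Therefore $(g^2)'\le\beta$, that is, $g'\le\beta/(2g)$. Lemma~\ref{lem:daniels} gives
\[
2\mathcal D(y,g)\le\beta I\int_0^{p/2}\frac{y'}{g}\,dw .
\]
By \eqref{eq:slack}, the bound $2\mathcal D(y,g)\le\beta I$ will follow from
\begin{equation}\label{eq:key}
\int_0^p\frac{\chi(w)}{g(w)}\,dw\ge0,\qquad \chi(w)=y(w)-y'(w)\one(w<p/2).
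\end{equation}

The function $\chi$ is increasing. The function $\sqrt w/g(w)$ is nonnegative and nondecreasing, because $g^2$ is concave and nonnegative. Chebyshev's integral inequality for the measure $dw/\sqrt w$ thus reduces \eqref{eq:key} to $\int_0^p\chi(w)w^{-1/2}dw\ge0$. With $w=pt^2$ and $u=p/(1-p)\le1$, this is
\begin{equation}\label{eq:numeric}
\int_0^{1/\sqrt2}\frac{1+u}{1+ut^2}\,dt\ \le\ 1+\int_0^1\log(1+ut^2)\,dt .
\end{equation}
Both sides are concave in $u$. At $u=1$ the left side has value $2\arctan(1/\sqrt2)<1.24$ and derivative $\sqrt2/3>0.47$. It is therefore at most $0.77+0.47u$ on $[0,1]$. The right side lies above its chord, whose slope is $\log2-2+2\arctan1>0.26$. It is therefore at least $1+0.26u$. Since $0.77+0.47u\le1+0.26u$ for $u\le1$, this proves \eqref{eq:numeric}.

\medskip\noindent\textbf{Part C. Proof of (a).}
At each $w$, either $k=1$ or $g=\phi$, so $\phi^2-g^2=(\phi^2-g^2)k$. By \eqref{eq:slack} and the definition of $c_\beta$,
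\[
\int_0^p(\phi^2-g^2)\,dw=\alpha+\beta(p-c_\beta\kappa)-\int_0^pyg\,dw .
\]
Lemma~\ref{lem:master} and Part B now give, for every joint law,
\[
\E m(V)^2\ge\int_0^pyg\,dw+\beta\kappa(c-c_\beta).
\]
Subtract $\ell^2$, divide by $p$ and take the supremum over $\beta$.

\medskip\noindent\textbf{Part D. Proof of (c).}
Definition \eqref{eq:Dmin} gives $\Dmin(c_\beta,p)\ge\Delta_\beta$, and (a) applied to $P_\beta$ gives the reverse inequality. So $\Dmin(c_\beta,p)=\Delta_\beta$.

At $\beta=0$ we have $g\equiv\ell$ and $\Delta_0=0$. Let $s=1-p=e^{-\ell}$. A primitive of $y$ is $(s+w)\log(1+w/s)$, and integration by parts gives $\int_0^pwy\,dw=p\ell-\ell/2+(1-s^2)/4$. Since $\kappa=(1-s^2)/2$, the value of $c_\beta$ at $\beta=0$ is
\[
\frac1{1-s^2}-\frac1{2\ell}=\frac12\Big(1+\coth\ell-\frac1\ell\Big),
\]
as in \eqref{eq:c0}. The function $\Dmin$ is nonnegative and nondecreasing, so it vanishes for $c\le c_0$.

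For $\beta>0$ the function $g$ is strictly increasing, so $m(V)$ is not constant under $P_\beta$. Hence $\Delta_\beta>0$ and $c_\beta>c_0$. Moreover $(1-c_\beta)\kappa=\int_0^pw(k-1)\,dw$. This is positive, and it is at most $\beta^{-1/2}\int_0^p\sqrt w\,y\,dw$, so $c_\beta\to1$ as $\beta\to\infty$. By continuity, $c_\beta$ ranges over all of $[c_0,1)$. As $\beta\to\infty$ we also have $\int yg\,dw\to\int y^2dw=\E(M+\ell)^2=p+\ell^2$. Thus $\Delta_\beta\to1$ and $\Dmin(1,p)\ge1$. The score $Z=-\min(T,2\tau)$ has $c=1$ and $\Delta^*=1$, so $\Dmin(1,p)=1$.

\medskip\noindent\textbf{Part E. Proof of (b).}
Equality for $c\in[c_0,1]$ was shown in Part D. Any mixture of $P_0$ with the law under which $V$ and $T$ are independent has $m\equiv\ell$, and hence zero gain. Its C-index is continuous in the mixing weight, so it takes every value in $[1/2,c_0]$. Replacing $Z$ by $-Z$ changes $c$ to $1-c$ and preserves the gain. The attainable set therefore contains the lower boundary of the stated region and lies inside that region, which is closed.

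To fill the region, start from a law on the lower boundary. Divide the subjects into $j$ quantile groups of $V$, and mark each subject independently with probability $x$. Define a new score that keeps the order of the groups. Within a group it places the unmarked subjects first, in their old order, and then the marked subjects, ordered by $M$. The new score reveals $M$ for marked subjects and only $V$ for the others, so its gain is $(1-x)\Delta^*+x$. Only pairs in the same group are reordered, so its C-index differs from $c$ by at most $p/(j\kappa)$. Let $x$ range over $[0,1]$ and let $j\to\infty$. \qed

\subsection{Step 5 -- Proof of Theorem~\ref{thm:cens}}

Let $b=\omega-c\kappa$, which is positive. In terms of $y$, $N(a)=\int_0^\omega y\sqrt{a+w}\,dw$. The ratio $N(a)^2/(a+b)$ is continuous and tends to $\ell^2$ as $a\to\infty$. If its supremum is not attained, then $Q(c)=\ell^2$ and there is nothing to prove.

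Otherwise let $a$ be a maximizer, and put
\[
\sqrt\beta=\frac{N(a)}{a+b},\qquad\alpha=\beta a,\qquad\phi(w)=\sqrt{\alpha+\beta w}.
\]
The first-order condition at $a$ is $2N'(a)(a+b)\le N(a)$, with equality if $a>0$. Equivalently,
\begin{equation}\label{eq:foc}
\int_0^\omega\frac y\phi\,dw\le1,\qquad\text{with equality unless }\alpha=0 .
\end{equation}
Both $\int y\phi\,dw$ and $\alpha+\beta b$ equal $Q(c)$. Lemma~\ref{lem:master} with $g=\phi$ therefore gives
\begin{equation}\label{eq:Qrem}
\E m(V)^2\ge Q(c)+\beta I-2\mathcal D(y,\phi).
\end{equation}

Since $\psi'=-G(\lambda+\lambda_C)$ and $\psi\ge G$, Condition~\ref{cond:cens} gives
\[
\frac{d}{dt}\Big(\frac{\psi}{G^2}-\sqrt2\,W\Big)
=\frac{2\psi\lambda_C-G(\lambda+\lambda_C)}{G^2}+\sqrt2\,G^2S\lambda
\ \ge\ \frac{\lambda_C-\lambda+\sqrt2\,G^3S\lambda}{G}\ \ge\ 0 .
\]
As $W$ is decreasing, $y(w)-\sqrt2\,w$ is nonincreasing in $w$. Apply the two parts of Lemma~\ref{lem:daniels} to $\sqrt2\,w$ and to $y(w)-\sqrt2\,w$. Using $\phi'=\beta/(2\phi)$ and $\phi(w/2)\ge\phi(w)/\sqrt2$, we obtain
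\[
2\mathcal D(y,\phi)\le\sqrt2\,\beta I\int_0^{\omega/2}\frac{dw}{\phi(w)}
=\frac{\beta I}{\sqrt2}\int_0^{\omega}\frac{dw}{\phi(w/2)}
\le\beta I\int_0^\omega\frac{dw}{\phi(w)}\le\beta I .
\]
The last step uses $y\ge1$ and \eqref{eq:foc}. With \eqref{eq:Qrem} and \eqref{eq:gainm}, this proves \eqref{eq:censbound}.

The additional hypothesis of the theorem says that $\phi(W)\le\psi$. By \eqref{eq:foc}, Lemma~\ref{lem:extremal} then applies with $g=\phi$. The resulting law has $\E m^2=Q(c)$. Its C-index is $c$, because
\[
\beta\int_0^\omega\frac{wy}{\phi}\,dw=\int_0^\omega y\phi\,dw-\alpha\int_0^\omega\frac y\phi\,dw=Q(c)-\alpha=\beta b .
\]
This completes the proof. \qed

\medskip
To verify the comment after Theorem~\ref{thm:cens}, take common follow-up and $c=c_\beta$. The Cauchy--Schwarz inequality and \eqref{eq:slack} give
\[
N(a)^2\le\int_0^pyg_\beta\,dw\int_0^p(a+w)\frac{y}{g_\beta}\,dw\le(a+b)\int_0^pyg_\beta\,dw .
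\]
If $g_\beta=\phi$ throughout, both steps are equalities at $a=\alpha/\beta$, or in the limit $a\to\infty$ when $\beta=0$. Hence $Q(c_\beta)=p\Delta_\beta+\ell^2$.

\section{Ordered hazards: proof of Theorem~\ref{thm:ordered}}

\noindent\textbf{Part A. The inequality.}
Let $S_v(t)=\Pr(T>t\mid V=v)$, and suppress $t$ from the notation. Then $S=\int_0^1S_v\,dv$ and $S\lambda=\int_0^1S_v\lambda_v\,dv$. For a bounded function $f$ on $[0,1]$, let
\[
J_t(f)=\int_0^1S_v(\lambda_v-\lambda)f(v)\,dv
=\frac1S\iint_{v'<v}S_vS_{v'}(\lambda_v-\lambda_{v'})\{f(v)-f(v')\}\,dv'\,dv .
\]
By Condition~\ref{cond:ordered}, $J_t(f)\ge0$ whenever $f$ is nondecreasing. Since
\begin{equation}\label{eq:mv}
\E(M\mid V=v)=\int_0^\tau GS_v(\lambda_v-\lambda)\,dt,
\end{equation}
we have $\Cov(M,V)=\int_0^\tau GJ_t(\mathrm{id})\,dt$.

Let $H_t(v)=\int_0^vS_{v'}\,dv'$. Then $\int_0^1S_vH_t(v)\,dv=S^2/2$, and so
\begin{equation}\label{eq:cJ}
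\kappa\Big(c-\frac12\Big)=\int_0^\tau G^2\int_0^1S_v\lambda_v\Big\{H_t(v)-\frac S2\Big\}dv\,dt
=\int_0^\tau G^2J_t(H_t)\,dt .
\end{equation}
Because $0\le S_v\le1$, both $H_t$ and $\mathrm{id}-H_t$ are nondecreasing. Hence $J_t(\mathrm{id})\ge J_t(H_t)\ge0$. With $G\ge G^2$, this gives $\Cov(M,V)\ge\kappa(c-1/2)\ge0$. Now \eqref{eq:ordered} follows from $\Delta(V)=12\Cov(M,V)^2/d$.

For Remark~\ref{rem:uno}, use $G\ge G(t_0)\one(t\le t_0)$ in place of $G\ge G^2$, and apply \eqref{eq:cJ} with common follow-up $t_0$.

\medskip\noindent\textbf{Part B. Proof of (a).}
Choose $x\in[0,p]$ with $(2x-x^2)/4=\kappa(c-1/2)$. Consider the law under which the subjects with $V>1-x$ fail first, with $F(T)=1-V$, and the remaining subjects then fail independently of their scores. The comparable pairs whose first failure is in the top group have mass $x-x^2/2$ and are all concordant. The other comparable pairs are concordant with probability $1/2$. The C-index is therefore $c$.

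Under this law, $\E(M\mid V=v)$ equals $1+\log v$ for $v>1-x$ and $\log(1-x)$ otherwise. Hence
\[
\Cov(M,V)=\int_{1-x}^1v(1+\log v)\,dv+\frac{(1-x)^2}{2}\log(1-x)=\frac{2x-x^2}{4},
\]
so $\Delta(V)$ equals the bound.

This law is a limit of laws with ordered hazards. Split the top group into $j$ equal slices. In the $i$th of $j$ successive periods, give the highest $i$ slices a common hazard with integral $j$, and give everyone else hazard zero. Afterwards give all subjects a common hazard, and end follow-up when the fraction $p$ has failed. A change of time scale makes the marginal law equal to $F$ and preserves the ordering. As $j\to\infty$, the law of $(V,T\wedge\tau,\delta)$ converges weakly to the one above. The C-index and $\Cov(M,V)$ converge too, because they are given by expectations of bounded functions that are almost surely continuous under the limit.

\medskip\noindent\textbf{Part C. Proof of (b).}
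Let $S_v(t)=1-2vF(t)$ while $F(t)\le\varepsilon$, and give all subjects the hazard $\lambda$ afterwards. The marginal law is $F$ and the hazards are ordered. With $u=F(t)$, \eqref{eq:cJ} gives
\[
\kappa\Big(c-\frac12\Big)=\int_0^\varepsilon\!\!\int_0^12v\Big(v-uv^2-\frac{1-u}2\Big)dv\,du=\frac\varepsilon6 ,
\]
so the C-index has the required value, and the bound in \eqref{eq:ordered} is $\varepsilon^2/(3p)$. By \eqref{eq:mv},
\[
\E(M\mid V=v)=\int_0^\varepsilon\Big(2v-\frac{1-2vu}{1-u}\Big)du=-(2v-1)\log(1-\varepsilon).
\]
Thus $\Delta^*=\log^2(1-\varepsilon)/(3p)$. Its ratio to the bound tends to $1$ as $\varepsilon\to0$. \qed

\section{Proofs of the propositions}

\begin{proof}[Proof of Proposition~\ref{prop:gain}]
(a) The score of a path that preserves the law of $(A,Z)$ has conditional mean zero given $(A,V)$. It is therefore uncorrelated with $(A-\pi)(X-\E X)$. By \eqref{eq:linear} and Le Cam's third lemma, the weighted and unadjusted scores have the same local mean. Their variances are in the ratio $1-\Delta(X)$, which is thus the ratio of the required sample sizes.

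(b) We may assume $\Delta^*<1$. Let $s=(A-\pi)\{M-\E(M\mid Z)\}$. It is bounded and has conditional mean zero given $(A,Z)$. The densities $1+ts$ with respect to the planning law of the observed data therefore form a submodel that respects randomization. Its information is $\pi(1-\pi)d(1-\Delta^*)$. The functional $\theta_0$ has influence function $(A-\pi)M/\{\pi(1-\pi)d\}$, so its derivative along the submodel is $1-\Delta^*$. The convolution theorem \citep[Chapters~8 and~25]{vaart1998} gives the variance bound $(1-\Delta^*)/\{\pi(1-\pi)d\}$.

(c) Linear regression on $X^{(k)}$ is conditional expectation given the group. So $\Delta(X^{(k)})$ is the gain of the score equal to the group number. Comparable pairs in the same group have mass at most $d/k$, and this score makes half of them concordant. Other pairs are unaffected, so the C-index falls by at most $d/(2k\kappa)$.

(d) Let $\hat X_i$ be computed from sample ranks. By the Glivenko--Cantelli theorem, $n^{-1}\sum_i\|\hat X_i-X_i\|^2=o_p(1)$. The assignments are independent of the scores. Computing the conditional variance given the scores and the arm sizes then shows that the arm and pooled means of $\hat X_i-X_i$ differ by $o_p(n^{-1/2})$. The within-arm covariance matrices of $\hat X$ and $X$ differ by $o_p(1)$. Since $\hat X$ is bounded, with probability tending to one the SBW are given by \eqref{eq:regular} with $\hat X$ in place of $X$ and $\rho_i=0$. Replacing $\hat X$ by $X$ in that formula leaves a remainder with mean square $o_p(n^{-1})$.
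\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mono}]
(a) The function $\psi$ is nonincreasing, left-continuous and zero after $\tau$. Hence $\psi(T)=\int\one(T\le t)\,\nu(dt)$ for a finite measure $\nu$ that depends only on $F$ and $G$. It follows that
\[
m_\eta(Z)=\E_\eta\{\psi(T)\mid Z\}=\int\Psi\{a_\eta(t)+\eta Z\}\,\nu(dt)
\]
is nondecreasing in $Z$. Let $0\le\eta<\eta'$. For each $t$, the difference $\Psi\{a_{\eta'}(t)+\eta'Z\}-\Psi\{a_\eta(t)+\eta Z\}$ has mean zero. It is nonpositive below some value of $Z$ and nonnegative above it, so it has nonnegative covariance with any nondecreasing $f(Z)$. Integrating over $t$ gives
\[
\Cov(m_{\eta'},f)\ge\Cov(m_\eta,f)\ge0 .
\]
This proves the claim for $\Delta\{f(Z)\}$. Taking $f=m_\eta$ and applying the Cauchy--Schwarz inequality gives $\Var\,m_{\eta'}\ge\Var\,m_\eta$.

(b) Since $\psi(T)=0$ for $T>\tau$, the Cauchy--Schwarz inequality gives $[\E\{\psi(T)\mid B\}]^2\le q\,\E\{\psi(T)^2\mid B\}$. Also $\E\psi(T)^2\le d+\ell^2$, because $\psi(T)-\ell=\E(M\mid T)$. For $q\le1$ we obtain $\Var\{\E(M\mid B)\}\le q(d+\ell^2)-\ell^2\le qd$.
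\end{proof}

\end{document}
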